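\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\boxprod}{\mathbin\square}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\inp}{in}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

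\title[The transfer theorem for quasi-tame substitudes]{A short proof of the transfer theorem for quasi-tame substitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Batanin, De Leger and White that algebras over a quasi-tame substitude inherit a model structure from the projective model structure on presheaves. Quasi-tameness is used only to put the marked inputs of an operation in a consistent order. The theorem as originally stated also allows other model structures on presheaves, and asserts left properness and relative left properness. We show by an example with five colors that these further assertions are false, and we prove corrected properness statements. We also show that the existence of consistent orders characterizes the polynomial monads for which the transfer theorem holds.
\end{abstract}

\maketitle

{\small \tableofcontents}

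\section{Introduction}

The monoid axiom of Schwede and Shipley \cite{SS} yields a model structure on monoids, and it is natural to ask for which other algebraic structures this one axiom is enough. Batanin and Berger \cite{BB} showed that it is enough for algebras over a tame polynomial monad. In order to treat an operad together with an algebra or a module over it, Batanin, De Leger and White \cite{BDW} introduced the larger class of quasi-tame monads and substitudes. Their main theorem \cite[Theorem 4.17]{BDW} concerns a quasi-tame $\Sigma$-free substitude $(P,A)$ and a model structure on $[A,\M]$ which is monoidal and compactly generated for the pointwise tensor product. (These two conditions are introduced just before the theorem and are used in its proof.) It makes three assertions.
\begin{enumerate}
\item Under the pointwise monoid axiom, the model structure transfers to $\Alg_P(\M)$.
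\item In the pointwise $h$-monoidal case, the result is relatively left proper.
\item In the strongly pointwise $h$-monoidal case, the result is left proper.
\end{enumerate}

The purpose of this paper is to give a short proof of (1), for every quasi-tame $\Sigma$-free substitude, when $[A,\M]$ has the projective model structure (Theorem \ref{thm:transfer}). This is the case that produces the global model structures of \cite[Theorem 5.1]{BDW}. \emph{We do not prove the rest of the theorem as stated, because it is false.} Assertions (2) and (3) fail for a quasi-tame polynomial monad with five colors, acting on simplicial sets (Example \ref{ex:proper}). The same operad shows that (1) fails for the injective model structure (Example \ref{ex:injective}). In Theorem \ref{thm:proper} we prove (2) and (3) under additional hypotheses, which hold for all tame monads. The hypothesis added to (3) is also necessary when $\M$ is pointed or is the category of simplicial sets.

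The proof in \cite{BDW} labels the inputs of operations by three letters, and compares five classifiers by means of commutation rules for three kinds of generators. One finality argument then gives a filtration of free algebra extensions. A second, for a diagonal functor into a product of two localizations, identifies the layers. We avoid all of this by two observations. First, a pushout in the underlying category reduces the problem to extensions along a map whose domain is the algebra itself. Such an extension involves only one classifier, and its filtration can be read off from a coequalizer. Second, the set of marked inputs is a local system on this classifier. On a simply connected component it is constant, so the part of a layer that involves the marked inputs can be taken outside the colimit. The whole argument occupies Sections \ref{subsec:order}--\ref{subsec:model}, and it quotes neither a result of \cite{BDW} nor any earlier filtration.

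Several of the ingredients are well known. Filtering by the number of new tensor factors goes back to \cite{SS}. For algebras over symmetric operads the layers are coinvariants built from the enveloping operad \cite{EM,Harper,WY}, and Proposition \ref{prop:cells} is a form of that filtration in which no symmetric group appears. The preliminary pushout is also a standard device; compare \cite{BB,BM,HNP}. The closest precedent for our argument is Muro's treatment of non-symmetric operads \cite{Muro}, where the inputs are ordered from the start. That left properness depends on the homotopy invariance of coproducts with free algebras, and can fail for this reason, is known from work of Rezk \cite{Rezk} and Muro \cite{Muro}; see also \cite{Carmona}. Finally, the action of loops in the classifier on marked inputs appears in \cite[Remark 4.19]{BDW} as a possible obstruction to transfer. Our contribution is to show that it is the only obstruction, and to base the proof on this fact.

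The paper is organized as follows. Section \ref{sec:prelim} fixes notation. Section \ref{sec:main} proves the transfer theorem and the corrected properness statements, and Section \ref{sec:examples} contains the counterexamples. In Section \ref{sec:applications} we recover the global model structures, and we settle the conjecture of \cite{BDW} on the necessity of quasi-tameness.

\section{Preliminaries}\label{sec:prelim}

In this section we collect the definitions that we need. Throughout, $\M$ is a complete and cocomplete closed symmetric monoidal category. Our reference for model categories is \cite{Hovey}.

\subsection{Polynomial monads and substitudes}

A \emph{substitude} $(P,A)$ consists of a symmetric operad $P$ in sets with a set $I$ of colors, a category $A$ with object set $I$, and an identity-on-objects functor $\eta$ from $A$ to the category of unary operations of $P$. Its algebras are the $P$-algebras, and $\eta^*:\Alg_P(\M)\to[A,\M]$ denotes restriction. It is \emph{$\Sigma$-free} if its operations, with the actions of $A$ on inputs and output, are freely generated from non-symmetric ones by permuting inputs. We assume this from now on. Our proofs use only that $\Sigma_n$ acts freely on the set of all $n$-ary operations, which says that $P$ is a polynomial monad. Polynomial monads themselves are the case where $A$ is discrete.

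We use the word \emph{operation} for an orbit of this free action. An operation $b$ has a target $t(b)\in I$ and a finite set $\inp(b)$ of inputs, and each input $e$ has a color $s(e)$. If we substitute an operation $b_e$ into each input $e$, the inputs of the result are canonically identified with $\coprod_e\inp(b_e)$. For a collection $Y\in\M^I$ and a set $S$ of inputs, put $Y^S=\bigotimes_{e\in S}Y_{s(e)}$. The free algebra $FY$ has underlying collection
\[
(TY)_i=\coprod_{t(b)=i}Y^{\inp(b)}.
\]
The monad $T$ preserves reflexive coequalizers and filtered colimits, since finite tensor products do. Hence $\Alg_P(\M)$ is complete and cocomplete, and colimits of these two kinds are computed in $\M^I$. We omit the forgetful functor from the notation.

\subsection{The classifier for semi-free coproducts}\label{subsec:classifier}

We write $\Cc_A$ for the category denoted $\mathcal P^{\mathcal P+\mathcal A}$ in \cite{BDW}. Its objects are pairs $(b,S)$, where $b$ is an operation and $S\subseteq\inp(b)$ is a set of \emph{marked} inputs. (The unmarked inputs are the $X$-edges of \cite{BDW}.) An arrow $\phi$ with codomain $(b,S)$ assigns to each unmarked input $e$ an operation with target $s(e)$, and to each marked input $e$ an arrow of $A$ with codomain $s(e)$. Its domain is $(b',S')$, where $b'$ is the result of substituting all of these into $b$, and $S'$ consists of the inputs lying over $S$. Thus $\phi$ induces a bijection $\phi_*:S'\to S$. Arrows are composed by substitution.

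\begin{definition}[\cite{BDW}]
The substitude $(P,A)$ is \emph{quasi-tame} if the groupoid $\Pi_1(\Cc_A)$, obtained by inverting all arrows of $\Cc_A$, is equivalent to a discrete groupoid.
\end{definition}

Let $\Cc\subseteq\Cc_A$ consist of all objects and of the arrows that assign identities to the marked inputs. This is the classifier $T^{T+1}$ of \cite{BB}, and $P$ is \emph{tame} if each of its components has a terminal object. We write $\Cc_i$ for the full subcategory where $t(b)=i$. The cardinality of $S$ is constant on each component of $\Cc$, and we call it the \emph{degree}. There is just one component of degree zero in $\Cc_i$, and it has the terminal object $(1_i,\emptyset)$. An arrow $\phi:(b',S')\to(b,S)$ of $\Cc$ and a subset $R\subseteq S$ give an arrow
\begin{equation}\label{eq:restrict}
\phi_R:(b',\phi_*^{-1}R)\longrightarrow(b,R),
\end{equation}
defined by the same substitution.

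An algebra $X$ and a collection $Y$ determine a functor
\[
D:\Cc\to\M,\qquad D(b,S)=X^{\inp(b)\setminus S}\otimes Y^S .
\]
An arrow $\phi$ acts on the first factor by the structure maps of $X$, and on the second by reindexing along $\phi_*$. Distributing tensor products over coproducts, we find
\begin{equation}\label{eq:expand}
T(X\sqcup Y)_i=\coprod_{(b,S)}D(b,S),\qquad
T(TX\sqcup Y)_i=\coprod_{(b',S')\to(b,S)}D(b',S'),
\end{equation}
where the coproducts run over the objects and the arrows of $\Cc_i$. The algebra $X\sqcup FY$ is the reflexive coequalizer of $F(TX\sqcup Y)\rightrightarrows F(X\sqcup Y)$, which gives the formula of \cite{BB}
\begin{equation}\label{eq:semifree}
(X\sqcup FY)_i=\colim_{\Cc_i}D .
\end{equation}

\subsection{Transferring model structures}\label{subsec:transfer}

Suppose that $\M$ is a cofibrantly generated monoidal model category. The \emph{monoid axiom} requires every transfinite composite of pushouts of maps $W\otimes f$, with $W$ any object and $f$ a trivial cofibration, to be a weak equivalence. Let $\Kk$ be the closure under pushouts, transfinite composites and retracts of the maps $W\otimes f$ with $f$ a cofibration. We call $\M$ \emph{compactly generated} if all objects are small relative to $\Kk$, and weak equivalences are stable under filtered colimits whose transition maps lie in $\Kk$.

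A model structure on algebras is \emph{transferred} if the forgetful functor creates its weak equivalences and fibrations. Let $\Ii$ and $\Jj$ be the sets of maps in $\M^I$ obtained by placing a generating cofibration, respectively a generating trivial cofibration, in a single color. Since $T$ preserves filtered colimits, the usual criterion applies.

\begin{lemma}[{\cite[Lemma 2.3]{SS}}]\label{lem:kan}
Suppose that the domains of $F\Ii$ and $F\Jj$ are small relative to the relative $F\Ii$-cell and $F\Jj$-cell complexes, respectively, and that every relative $F\Jj$-cell complex is a weak equivalence. Then the model structure on $\M^I$ transfers to a cofibrantly generated model structure on $\Alg_P(\M)$, with generating sets $F\Ii$ and $F\Jj$.
\end{lemma}

The remaining notions are needed only for properness. A map is an \emph{$h$-cofibration} if cobase change along it preserves weak equivalences between objects under its domain. We call $\M$ \emph{$h$-monoidal} if $W\otimes f$ is an $h$-cofibration for every object $W$ and cofibration $f$, and is a weak equivalence when $f$ is also trivial. Such a category is left proper. It is \emph{strongly $h$-monoidal} if, in addition, tensor products of weak equivalences are weak equivalences. This holds when all objects are cofibrant \cite[Lemma 1.12]{BB}. The category of algebras is \emph{relatively left proper} if weak equivalences between entrywise cofibrant algebras are stable under pushout along cofibrations.

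\begin{lemma}[Gluing lemma {\cite[Proposition 1.8]{BB}}]\label{lem:glue}
An objectwise weak equivalence between two spans induces a weak equivalence of pushouts if all six objects are cofibrant and both right legs are cofibrations, or if $\M$ is left proper and both right legs are $h$-cofibrations.
\end{lemma}

\section{The transfer theorem}\label{sec:main}

In this section we order the marked inputs, use the orders to filter free algebra extensions, and deduce the existence of the model structure. We then turn to left properness.

\subsection{Ordering the marked inputs}\label{subsec:order}

\begin{definition}
We call $P$ \emph{orderable} if one can choose a linear order on $S$, for every object $(b,S)$ of $\Cc$, so that $\phi_*$ preserves order for every arrow $\phi$ of $\Cc$.
\end{definition}

No compatibility is required between the orders for different subsets of $\inp(b)$.

\begin{lemma}\label{lem:order}
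If $(P,A)$ is quasi-tame, then $P$ is orderable.
\end{lemma}

\begin{proof}
The functor $(b,S)\mapsto S$ sends all arrows of $\Cc_A$ to bijections, so it factors through $\Pi_1(\Cc_A)$. Two objects in the same component of this groupoid are joined by exactly one arrow. Order $S$ at one object of each component, and transport the order along these arrows. The resulting orders are preserved by every arrow of $\Cc_A$, hence of $\Cc$.
\end{proof}

For the rest of this section $P$ is orderable, and we fix a choice of orders. The ordered list $(i_1,\dots,i_n)$ of colors of the marked inputs is then constant on each component $\gamma$ of $\Cc$. For an algebra $X$, and a map $u$ of collections, put
\[
E_\gamma(X)=\colim_{(b,S)\in\gamma}X^{\inp(b)\setminus S},\qquad
u_\gamma=u_{i_1}\boxprod\cdots\boxprod u_{i_n}\quad(n\ge1),
\]
where $\boxprod$ is the pushout product.

\subsection{Filtration of free algebra extensions}

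Given an algebra $X$ and a map of collections $u:X\to Y$, let $X[u]$ be the pushout of $X\leftarrow FX\to FY$ in $\Alg_P(\M)$. Every free algebra extension has this form. Indeed, a map $FK\to X$ factors through $FX$, and $F$ preserves pushouts. So for any $f:K\to L$ we have
\begin{equation}\label{eq:reduce}
X\sqcup_{FK}FL=X[u],\qquad\text{where $u:X\to X\sqcup_KL$ is the pushout of $f$ in $\M^I$.}
\end{equation}

\begin{proposition}\label{prop:cells}
For each color $i$, the map $X_i\to X[u]_i$ is a transfinite composite of pushouts of the maps $E_\gamma(X)\otimes u_\gamma$, one for each component $\gamma$ of $\Cc_i$ of positive degree. This presentation is natural in $(X,u)$.
\end{proposition}

\begin{proof}
Form a directed graph $\Gamma$ from the objects and arrows of $\Cc_i$ by adding an edge $(b,R)\to(b,S)$ whenever $R\subsetneq S$. Extend $D$ to these edges by applying $u$ to the factors indexed by $S\setminus R$. We first claim that
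\[
X[u]_i=\colim_\Gamma D.
\]
Let $\xi:TX\to X$ be the structure map and $\iota:Y\to TY$ the unit. An algebra map out of $X[u]$ is a map of collections $h$ out of $Y$ such that $hu$ is an algebra map. Hence $X[u]$ is the coequalizer of the two maps $F(TX\sqcup Y)\rightrightarrows FY$ adjoint to $(Tu,\iota)$ and $(\iota u\xi,\iota)$. The summand $Y$ makes this pair reflexive, so the coequalizer is computed in collections. On the summand of \eqref{eq:expand} indexed by $\phi:(b',S')\to(b,S)$, the two maps to $(TY)_i=\coprod_bD(b,\inp(b))$ are
\[
D(b',S')\to D(b',\inp(b'))\qquad\text{and}\qquad
D(b',S')\xrightarrow{\ \phi\ }D(b,S)\to D(b,\inp(b)).
\]
So a map out of $X[u]_i$ is a family of maps out of the $D(b,\inp(b))$ whose restrictions to the $D(b,S)$ form a cocone on $\Cc_i$. This is the same as a cocone on $\Gamma$, and the claim follows.

Now list the components of $\Cc_i$ as $(\gamma_\alpha)_{\alpha<\lambda}$, for an ordinal $\lambda$, in order of nondecreasing degree. Let $Z_\alpha$ be the colimit of $D$ over the full subgraph of $\Gamma$ on the components $\gamma_\beta$ with $\beta<\alpha$. Then $Z_1=D(1_i,\emptyset)=X_i$ and $Z_\lambda=X[u]_i$, and the sequence is continuous at limit ordinals. Fix $\gamma=\gamma_\alpha$ with $\alpha\ge1$, and for $(b,S)\in\gamma$ put
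\[
Q(b,S)=\colim_{R\subsetneq S}D(b,R).
\]
The arrows \eqref{eq:restrict} make $Q$ a functor on $\gamma$, with a natural map $Q\to D$. All the objects $(b,R)$ have smaller degree than $\gamma$, so we also get a cocone $Q\to Z_\alpha$. In passing from $Z_\alpha$ to $Z_{\alpha+1}$ we add to the graph exactly the component $\gamma$ and the edges $(b,R)\to(b,S)$ that end in it. Comparing cocones, we see that
\begin{equation}\label{eq:layer}
\vcenter{\xymatrix{
\colim_\gamma Q\ar[r]\ar[d]&\colim_\gamma D\ar[d]\\
Z_\alpha\ar[r]&Z_{\alpha+1}}}
\end{equation}
is a pushout.

Finally, write the factors indexed by $S$ in the chosen order. The map $Q(b,S)\to D(b,S)$ becomes $X^{\inp(b)\setminus S}\otimes u_\gamma$. The arrows of $\gamma$ preserve the order, so they act as the identity on $u_\gamma$. Since tensoring preserves colimits, the top map of \eqref{eq:layer} is $E_\gamma(X)\otimes u_\gamma$. None of our choices depends on $(X,u)$, which gives naturality.
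\end{proof}

\subsection{Model structure for algebras}\label{subsec:model}

\begin{theorem}\label{thm:transfer}
Let $\M$ be a cofibrantly generated monoidal model category that satisfies the monoid axiom. Assume that the domains of the generating cofibrations and generating trivial cofibrations are small relative to $\Kk$, as they are when $\M$ is compactly generated. Let $(P,A)$ be a $\Sigma$-free substitude which is quasi-tame or, more generally, for which $P$ is orderable. Then the projective model structure on $[A,\M]$ transfers along $\eta^*$ to a cofibrantly generated model structure on $\Alg_P(\M)$.
\end{theorem}

\begin{proof}
Projective weak equivalences and fibrations are defined entrywise, so it is the same to transfer from $\M^I$. By \eqref{eq:reduce}, a pushout of a map in $F\Ii$ (resp.\ $F\Jj$) has the form $X\to X[u]$ with $u$ an entrywise cofibration (resp.\ trivial cofibration). By the pushout product axiom, each $u_\gamma$ is a cofibration (resp.\ trivial cofibration). Transfinite composites of algebra maps are computed entrywise. Proposition \ref{prop:cells} therefore shows that relative cell complexes of both kinds are entrywise in $\Kk$, which gives the smallness conditions of Lemma \ref{lem:kan} by adjunction. Together with the monoid axiom, it also shows that relative $F\Jj$-cell complexes are weak equivalences.
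\end{proof}

\begin{remark}
These hypotheses on $\M$ follow from the pointwise hypotheses of \cite{BDW} on the projective structure, when $A$ is nonempty. Fix $a\in A$. The functor $G=A(a,-)\cdot(-):\M\to[A,\M]$ is left Quillen, and $G(W\otimes f)$ is the pointwise tensor product of $Gf$ with a constant diagram. Evaluation at $a$ preserves colimits, tensor products, cofibrations and weak equivalences. Since the identity of $\M$ is a retract of $\mathrm{ev}_aG$, the pushout product axiom and the monoid axiom pass from $[A,\M]$ to $\M$. So does smallness, because $\M(W,-)$ is a retract of $[A,\M](GW,G-)$.
\end{remark}

\subsection{Left properness}

The monoid axiom allows the coefficients $E_\gamma(X)$ to be arbitrary objects. For properness we need them to be homotopy invariant in $X$.

\begin{theorem}\label{thm:proper}
In the situation of Theorem \ref{thm:transfer}, let $\M$ be compactly generated.
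\begin{itemize}
\item[(a)] Suppose that, for every $\gamma$ and every weak equivalence $w:X\to X'$ of entrywise cofibrant algebras, the functor $E_\gamma(X)\otimes-$ preserves cofibrations, and $E_\gamma(w)\otimes W$ is a weak equivalence for all cofibrant $W$. Then $\Alg_P(\M)$ is relatively left proper.
\item[(b)] Suppose that $\M$ is strongly $h$-monoidal. If every $E_\gamma$ preserves weak equivalences, then $\Alg_P(\M)$ is left proper. The converse holds provided that a coproduct of maps in $\M$ is a weak equivalence only when each summand is one, as in simplicial sets and in every pointed model category.
\end{itemize}
\end{theorem}

\begin{proof}
Let $w:X\to X'$ be a weak equivalence of algebras, entrywise cofibrant in case (a). Let $u:X\to Y$ be a cofibration of collections and $u'$ its pushout along $w$. Then $X'[u']=X'\sqcup_XX[u]$. Pushout products preserve cobase changes in each variable, so $u'_\gamma$ is a pushout of $u_\gamma$. Write $u_\gamma:U\to V$. By Proposition \ref{prop:cells}, the comparison $Z_{\alpha+1}\to Z'_{\alpha+1}$ of the two filtrations is induced by the map of spans
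\[
\xymatrix{
Z_\alpha\ar[d]&E_\gamma(X)\otimes U\ar[l]\ar[r]\ar[d]&E_\gamma(X)\otimes V\ar[d]\\
Z'_\alpha&E_\gamma(X')\otimes U\ar[l]\ar[r]&E_\gamma(X')\otimes V.}
\]
In case (a), $U$ and $V$ are cofibrant, because $u_\gamma$ is a pushout product of cofibrations between cofibrant objects. So the right legs are cofibrations and, inductively, all six objects are cofibrant. In case (b), the right legs are $h$-cofibrations. In both cases the middle and right vertical maps are weak equivalences by hypothesis. Using Lemma \ref{lem:glue} at successor ordinals and compact generation at limit ordinals, we conclude that $X[u]\to X'[u']$ is a weak equivalence.

The maps $X\to X[u]$ and $X'\to X'[u']$ are entrywise in $\Kk$, and in case (a) they are entrywise cofibrations. We may therefore iterate the conclusion along any transfinite composite of free algebra extensions, again using compact generation at limit ordinals. Every cofibration out of $X$ is a retract under $X$ of such a composite. This proves (a) and the first half of (b).

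For the converse, let $W$ be a cofibrant replacement of the unit, and let $Y$ have all entries equal to $W$. By left properness, $X\sqcup FY\to X'\sqcup FY$ is a weak equivalence. By \eqref{eq:semifree} and the choice of orders, its entries are coproducts of the maps $E_\gamma(w)\otimes W^{\otimes\deg\gamma}$. Each of these is thus a weak equivalence. Since tensor products preserve weak equivalences, so is $E_\gamma(w)$.
\end{proof}

\begin{remark}\label{rem:tame}
If $P$ is tame, then it is quasi-tame as a polynomial monad, and each $E_\gamma(X)$ is a finite tensor product of entries of $X$. The conditions on $E_\gamma$ then hold, in case (a) by the pushout product axiom and Ken Brown's lemma. We recover \cite[Theorem 8.1]{BB}.
\end{remark}

\section{Counterexamples}\label{sec:examples}

In this section we show that assertions (1)--(3) of the introduction fail without the restrictions made above. The reason is that a colimit of any shape can occur as a coefficient.

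Given a small category $\Dd$, define a non-symmetric colored operad $P_\Dd$ as follows. Its colors are the objects of $\Dd$ and two more colors $\kappa$ and $\rho$. Its operations are the identities, the arrows of $\Dd$, and one binary operation $m_d:(d,\kappa)\to\rho$ for each $d\in\Dd$. Composition is that of $\Dd$, together with $m_{d'}\circ(\delta,1_\kappa)=m_d$ for $\delta:d\to d'$. We regard $P_\Dd$ as a symmetric operad by adding permutations freely. An algebra is a triple $(V,X_\kappa,X_\rho)$, with $V:\Dd\to\M$, equipped with a map
\[
(\colim V)\otimes X_\kappa\longrightarrow X_\rho .
\]
The components of $\Cc$ of degree zero have terminal objects, as always. In positive degree, a non-identity operation can be substituted into an unmarked input only at the objects $(m_d,\{2\})$, whose marked input is the one of color $\kappa$. These objects span a copy of $\Dd$, and all the other objects of positive degree are isolated. Hence \emph{the polynomial monad $P_\Dd$ is quasi-tame if and only if every component of $\Dd$ is simply connected.}

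In the three examples below, $\M=\sSet$ and $\Dd=(\bullet\leftarrow\bullet\to\bullet)$, which is contractible. We use the objectwise weak equivalence
\[
V=(\Delta^1\hookleftarrow\partial\Delta^1\to *)\ \longrightarrow\ V'=(*\leftarrow\partial\Delta^1\to *),
\]
which induces $S^1\to *$ on colimits.

\begin{example}[Assertions (2) and (3) fail]\label{ex:proper}
Take $A$ discrete. Then $[A,\sSet]=\sSet^5$ is compactly generated and cartesian monoidal, and all its objects are cofibrant, so it is strongly $h$-monoidal. Consider the weak equivalence of algebras
\[
w:X=(V,\emptyset,\emptyset)\longrightarrow X'=(V',\emptyset,\emptyset).
\]
Let $Y$ be a point in color $\kappa$ and empty in the other colors. An algebra map out of $(V,*,\colim V)$ amounts to an algebra map out of $X$ and a point of color $\kappa$. Therefore $X\sqcup FY=(V,*,\colim V)$, and likewise for $X'$. The pushout of $w$ along the cofibration $X\to X\sqcup FY$ is thus
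\[
(V,*,S^1)\longrightarrow(V',*,*),
\]
which is not a weak equivalence. The transferred model structure is not even relatively left proper. In particular, the polynomial case of (3), which is quoted in \cite[Theorem 1.20]{DL}, needs an additional hypothesis.
\end{example}

\begin{example}[Assertion (1) fails for the injective structure]\label{ex:injective}
Take for $A$ the category of all unary operations of $P_\Dd$. The components of $\Cc_A$ of positive degree are the slices $A/a$ and three copies of $\Dd$, one for each nonempty set of inputs of $m_d$. So $(P_\Dd,A)$ is a quasi-tame $\Sigma$-free substitude. The injective model structure on $[A,\sSet]$ is compactly generated and cartesian monoidal, with all objects cofibrant. It therefore satisfies all the pointwise hypotheses. If it transferred, the left adjoint $\eta_!$ of $\eta^*$ would be left Quillen, and would preserve all weak equivalences by Ken Brown's lemma. But $\eta_!$ sends $(V,*,\emptyset)\to(V',*,\emptyset)$ to $(V,*,S^1)\to(V',*,*)$.
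\end{example}

\begin{example}[Global model structures need not be left proper]
Consider the category of pairs $(O,X)$, where $O$ is a simplicial non-symmetric operad on our five colors and $X$ is an $O$-algebra. Freely adjoining a point of color $\kappa$ to the second entry is a cofibration in the global model structure. It leaves $O$ unchanged and replaces $X$ by its coproduct with a free $O$-algebra. By Example \ref{ex:proper}, the weak equivalence $(P_\Dd,X)\to(P_\Dd,X')$ is not stable under this pushout. So the failure also occurs in the motivating example of \cite{BDW}.
\end{example}

\begin{remark}
These examples correspond to two steps in the proof of \cite[Theorem 4.17]{BDW}. Properness is referred there to the arguments of \cite{BB}, but those arguments use the form of $E_\gamma$ described in Remark \ref{rem:tame}. Also, the factor of the diagram that comes from the marked inputs is taken to be constant along the $X$-generators. For non-discrete $A$ these generators include the arrows of $A$, which act on that factor.
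\end{remark}

\section{Applications}\label{sec:applications}

In this section we record two consequences of working with orders in place of fundamental groupoids.

\subsection{Grothendieck constructions}

\begin{proposition}\label{prop:pullback}
Let $P\to P'$ be a morphism of colored operads in sets. If $P'$ is an orderable polynomial monad, then so is $P$.
\end{proposition}

\begin{proof}
A $\Sigma_n$-set that maps equivariantly to a free one is free. The morphism identifies the inputs of each operation with those of its image, compatibly with substitution. So we can pull back the orders.
\end{proof}

The monads for monoids, non-symmetric operads, constant-free symmetric operads and constant-free $n$-operads are tame \cite[Part 3]{BB}, hence orderable. Each such structure is a module over itself, and the nullary part of a non-symmetric operad is an algebra over it. As in \cite[Section 4.6]{BDW}, these facts give a morphism from the operad for pairs, consisting of a structure and a module or algebra, to the operad for the structure alone. Here modules over constant-free operads are taken to be constant-free. The same applies to two non-symmetric operads with a bimodule. Proposition \ref{prop:pullback} and Theorem \ref{thm:transfer} therefore give the existence of the global model structures on these categories \cite[Theorem 5.1]{BDW}, with no need to compute their classifiers.

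\subsection{Necessity of orderability}

It is conjectured in \cite[Remark 4.19]{BDW} that transfer fails in chain complexes of positive characteristic whenever quasi-tameness fails. This is not so. Every non-symmetric operad is orderable, by reading the marked inputs from left to right, while $P_\Dd$ is not quasi-tame if $\Dd$ is a pair of parallel arrows. However, the approach suggested in that remark does prove a converse to Theorem \ref{thm:transfer}.

\begin{theorem}
A polynomial monad $P$ is orderable if and only if, for every prime $p$, its algebras in chain complexes over $\mathbb F_p$ admit the transferred model structure.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{thm:transfer}. Suppose that $P$ is not orderable. Then some closed zigzag in $\Cc$, based at $(b,S)$, induces a nontrivial permutation of $S$, since otherwise we could transport orders as in Lemma \ref{lem:order}. Passing to a power, we may assume that this permutation has prime order $p$. Let $R$ be one of its orbits of size $p$. By \eqref{eq:restrict} the zigzag restricts to a closed zigzag at $(b,R)$. So the group $G$ of permutations of $R$ induced by closed zigzags at $(b,R)$ is transitive.

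Let $W$ be the acyclic complex over $\mathbb F_p$ with basis $x,dx$, where $x$ has degree $2$, and let $Y$ have all entries equal to $W$. Let $X$ be the algebra with all entries $\mathbb F_p$, on which every operation acts by multiplication. By \eqref{eq:semifree}, the complex of coinvariants $(W^{\otimes R})_G$ is a direct summand of $(X\sqcup FY)_{t(b)}$. In its top degree $2p$ it has the basis element $x^{\otimes p}$. The boundary of this element is a sum of $p$ terms, all equal by transitivity, and so it vanishes. Thus $X\sqcup FY$ has homology in degree $2p$, and $X\to X\sqcup FY$ is not a weak equivalence. In a transferred model structure it would be a trivial cofibration.
\end{proof}

\end{document}
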